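\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z/p\mathbb Z}
\newcommand{\HH}{\widehat H}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[An intersection number and Farrell cohomology]{An intersection number and the Farrell cohomology of certain pure mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Glover and Jensen proved that the $p$-primary Farrell cohomology of the pure mapping class group of genus $n(p-1)/2$ is elementary abelian when there are enough punctures, and they computed it for $n+1$ and $n+2$ punctures. We give a short proof of both statements. An element of order $p$ is split off its centralizer by an explicit homomorphism to $\Zp$, which is an intersection number when there are at least three punctures and a determinant otherwise. This replaces the braid groups and automorphisms of free groups in the original proof.
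\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g$, and let $X=\{x_1,\dots,x_m\}$ be a set of $m\geqslant0$ points of $S$, called punctures or marked points. All homeomorphisms in this paper preserve orientation. The homeomorphisms of $S$ that fix every $x_i$, taken up to isotopy relative to $X$, form the pure mapping class group $P\Ga_g^m$. This group has finite virtual cohomological dimension (vcd). It therefore has Farrell cohomology groups $\HH^i(P\Ga_g^m,\Z)$, $i\in\Z$, which agree with its ordinary cohomology above the vcd. A subscript $(p)$ denotes the $p$-primary part. For an element $\alpha$ of prime order $p$, we write $C(\alpha)$ and $N(\alpha)$ for the centralizer and the normalizer of $\gen\alpha$ in $P\Ga_g^m$.

Xia \cite{X} computed the $p$-primary part for the closed surface of genus $(p-1)/2$. Lu showed that $P\Ga_g^m$ has periodic cohomology for $g,m\geqslant1$ \cite{Lu1}, and she treated odd primes in genus at most three \cite{Lu2}. Chen, Glover and Jensen \cite[Theorems 5.6 and 5.8]{CGJ} considered genus $g=n(p-1)/2$ for all $n\geqslant 1$. They showed that $\HH^*(P\Ga_g^m,\Z)_{(p)}$ is elementary abelian if
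\begin{equation}\label{range}
\begin{cases}
\max(0,\,n-p+3)\leqslant m\leqslant n+2 &\text{and $p$ is odd, or}\\
\max(3,\,n-1)\leqslant m\leqslant n+2 &\text{and $p=2$ (so that $n=2g$),}
\end{cases}
\end{equation}
and they determined it for $m=n+1$ and $m=n+2$. Their proof is the only one we know of. Its main task is to split $\gen\alpha$ off a subgroup of $N(\alpha)$ of index prime to $p$. They first split off the centers of certain braid groups. They then describe $N(\alpha)$ by automorphisms of a free group, using the Birman--Hilden theorems, and carry the splitting over by Artin's representation. For $m\leqslant2$ they add a case analysis of permutations of the fixed points.

In this paper we prove the same two results, in Theorems~\ref{elementary} and \ref{explicit}. Our observation is that the splitting needs no description of the centralizer, because it can be read from the action on first homology. If $a$ and $b$ are paths from $x_1$ to $x_2$ and from $x_1$ to $x_3$, then the mod $p$ intersection number
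$$\chi(f)=(b+\alpha b+\dots+\alpha^{p-1}b)\cdot(fa-a)$$
is a homomorphism $C(\alpha)\to\Zp$, and $\chi(\alpha)$ is the rotation number of $\alpha$ at $x_1$. For $m\leqslant 2$ a determinant serves the same purpose. This is Proposition~\ref{split}, and it takes the place of all the steps just listed. The use of Brown's formula, the Riemann--Hurwitz formula, the transfer and fixed point data follows \cite{CGJ,Lu1,Lu2}.

Section 2 states the classical theorems that we use. Section 3 constructs $\chi$. Section 4 deduces the results on Farrell cohomology.

\section{Finite subgroups and cohomology of mapping class groups}

Throughout, $p$ is a prime, $g\geqslant1$ and $2g-2+m>0$. Only the first two theorems of this section are needed for Theorem~\ref{elementary}. The other two enter in the explicit computation, as they do in \cite{CGJ}.

\begin{thm}[{Brown \cite[Corollary X.7.4]{Br}}]\label{brown}
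If a group $G$ of finite vcd contains no copy of $(\Zp)^2$, then
$$\HH^*(G,\Z)_{(p)}\cong\prod_P\HH^*(N_G(P),\Z)_{(p)},$$
where $P$ runs over the subgroups of order $p$ up to conjugacy. In particular, $\HH^*(G,\Z)_{(p)}=0$ if $G$ has no element of order $p$.
\end{thm}

\begin{thm}[{Nielsen realization \cite{K}, \cite[Theorem 7.2]{FM}}]\label{nielsen}
Every finite subgroup of $P\Ga_g^m$ is the isomorphic image of a group of homeomorphisms that fix $X$ pointwise and are conformal for some complex structure on $S$.
\end{thm}

We call a homeomorphism of this kind an \emph{automorphism}, and we use the same letter for it and for its mapping class. Near a fixed point, an automorphism of order $p$ is a rotation of order $p$ in a suitable coordinate. If it has $t$ fixed points and the quotient surface has genus $h$, the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
2g=2ph+(t-2)(p-1).
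\end{equation}
We call the automorphism \emph{spherical} if $h=0$. In that case $2g=n(p-1)$, where $n=t-2\geqslant 1$.

\begin{thm}[{Birman--Hilden \cite{BH}, Maclachlan--Harvey \cite{MH}}]\label{BH}
Let $\alpha$ and $\beta$ be spherical automorphisms of order $p$.
\begin{itemize}
\item[(1)] A mapping class that conjugates the class of $\alpha$ to that of $\beta$ has a representative $f$ with $f\alpha f^{-1}=\beta$.
\item[(2)] If a homeomorphism $f$ commutes with $\alpha$ and represents $1\in P\Ga_g^m$, then the induced homeomorphism $\bar f$ of $S/\gen\alpha$ is isotopic to the identity relative to the branch points.
\end{itemize}
\end{thm}

\begin{proof}
We recall the standard argument, to show that marked points are allowed. Let $R$ be a closed Riemann surface and $Y$ a finite subset whose complement has negative Euler characteristic. A Teichm\"uller map on $(R,Y)$ is a homeomorphism to a Riemann surface that is conformal, or is quasiconformal with Beltrami coefficient $\kappa\bar q/|q|$. Here $0<\kappa<1$ is a constant and $q\neq 0$ is a meromorphic quadratic differential whose poles are simple and lie in $Y$. Teichm\"uller's theorem \cite{Ab} says that each isotopy class of homeomorphisms relative to $Y$ contains exactly one Teichm\"uller map.

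For (1), take $f$ to be the Teichm\"uller representative from an $\alpha$-invariant complex structure to a $\beta$-invariant one. Then $f\alpha$ and $\beta f$ are isotopic Teichm\"uller maps, so they are equal. For (2), isotope $\bar f$ to a Teichm\"uller map relative to the branch points, and lift the isotopy starting at $f$. The lift ends in a Teichm\"uller map, since simple poles at branch points disappear on pulling back. That map is isotopic to the identity, so it is the identity, and so is the map below it.
\end{proof}

\begin{thm}[{Cohen \cite{Co}; compare Arnold \cite{Ar}}]\label{cohen}
For $n\geqslant1$, the group $P\Ga_0^{n+2}$ has a finite classifying space. Its integral cohomology is free abelian, with Poincar\'e polynomial $Q(s)=\prod_{j=2}^{n}(1+js)$.
\end{thm}

\section{The centralizer of a spherical element of prime order}

The following proposition is the new step. Its proof uses only the action of mapping classes on homology.

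\begin{prop}\label{split}
Let $\alpha\in P\Ga_g^m$ be a spherical automorphism of order $p$, and write $2g=n(p-1)$. If $m\geqslant3$ or $p\nmid n$, then there is a homomorphism $\chi:C(\alpha)\to\Zp$ with $\chi(\alpha)\neq0$. Consequently
$$C(\alpha)=\gen\alpha\times\ker\chi .$$
\end{prop}

\begin{proof}
Put $\nu=1+\alpha+\dots+\alpha^{p-1}$. This operator maps $H_1(S;\Q)$ into the $\alpha$-invariant subspace, which is isomorphic to $H_1(S/\gen\alpha;\Q)=0$. Since $H_1(S;\Z)$ is free abelian, $\nu$ also annihilates $H_1(S;\Z)$ and $V=H_1(S;\Zp)$.

\smallskip
\emph{The case $m\geqslant3$.} The group $P\Ga_g^m$ acts on $H_1(S,X;\Zp)$, in which $V$ is the kernel of the boundary map. As the points of $X$ are fixed, $fc-c\in V$ for every mapping class $f$ and every relative class $c$.

Choose a coordinate $z$ at $x_1$ in which $\alpha(z)=e^{2\pi ik/p}z$, with $0<k<p$. In the sphere $S/\gen\alpha$, join the image of $x_1$ to the images of $x_2$ and $x_3$ by two embedded arcs. Choose them to start radially in the coordinate $z^p$, to meet only at their initial point, and to avoid the other branch points. Lift them to arcs $a$ from $x_1$ to $x_2$ and $b$ from $x_1$ to $x_3$.

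The class $v=\nu b$ has boundary $p(x_3-x_1)=0$, so it lies in $V$. Every $f\in C(\alpha)$ fixes it, because $fv-v=\nu(fb-b)\in\nu V=0$. Using the intersection form on $V$, define
$$\chi(f)=v\cdot(fa-a),\qquad f\in C(\alpha).$$
Since $f$ preserves both $v$ and the form,
$$\chi(ff')=v\cdot f(f'a-a)+v\cdot(fa-a)=\chi(f')+\chi(f).$$

It remains to find $\chi(\alpha)$. The closed curve $\alpha a-a$ meets the arcs of $\nu b$ only at $x_1$, where those arcs form $p$ equally spaced outgoing rays. The curve arrives at $x_1$ along $a$ and leaves along $\alpha a$. Push it off $x_1$, so that it passes from $a$ to $\alpha a$ along a small counterclockwise circular arc of angle $2\pi k/p$. It now crosses exactly $k$ of the rays, each positively. Hence $\chi(\alpha)=k\neq0$.

\smallskip
\emph{The case $p\nmid n$.} Let $\zeta=e^{2\pi i/p}$ and $K=\Q(\zeta)$. Since $\nu$ acts as zero, $H_1(S;\Q)$ is a $K$-vector space on which $\alpha$ acts as $\zeta$. Its dimension is $2g/(p-1)=n$. The centralizer acts $K$-linearly, so we have a homomorphism
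$$\det:C(\alpha)\to K^\times/(K^\times)^p,\qquad \det\alpha=\zeta^n .$$
A $p$th root of $\zeta^n$ is a primitive $p^2$th root of unity. It has degree $p(p-1)$ over $\Q$, so it is not in $K$. Thus $\det\alpha$ is a nonzero vector in the $\Zp$-vector space $K^\times/(K^\times)^p$. Let $\chi$ be the composite of $\det$ with a linear functional that does not vanish on this vector.
\end{proof}

\begin{rem}
The ingredients of this proof are familiar in other settings. The center of a pure braid group is split off in the same way by the linking number of two strings; see \cite[Chapter 9]{FM}. The crossed homomorphism $f\mapsto fa-a$ is standard. For unbranched cyclic covers, Zhong \cite{Zh} uses a different crossed homomorphism, due to Morita, to map the stabilizer of a mod $p$ homology class to $\Zp$. The action on the $K$-vector space $H_1(S;\Q)$ is well known in connection with the Burau and Gassner representations at roots of unity \cite{Mc,V}.
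\end{rem}

\section{The $p$-primary part of the Farrell cohomology}

Let $2g=n(p-1)$ with $n\geqslant1$. In the range \eqref{range}, $m=0$ forces $p\geqslant5$ and $g\geqslant2$, so the standing assumption $2g-2+m>0$ holds.

\begin{lem}\label{spherical}
Assume \eqref{range}. Then every automorphism of order $p$ is spherical, with $n+2$ fixed points; either $m\geqslant3$ or $p\nmid n$; and $P\Ga_g^m$ contains no copy of $(\Zp)^2$.
\end{lem}

\begin{proof}
Formula \eqref{RH} gives $(n+2-t)(p-1)=2ph$, and $t\geqslant m$. For odd $p$, the integer $n+2-t$ is therefore a multiple of $p$ between $0$ and $p-1$. For $p=2$, it equals $4h$ and is at most $3$. In both cases $t=n+2$ and $h=0$.

If $m\leqslant2$, then $p$ is odd and $1\leqslant n\leqslant m+p-3<p$, so $p\nmid n$.

Finally, suppose that $E\cong(\Zp)^2$ is a subgroup, and realize it by Theorem~\ref{nielsen}. If $m\geqslant1$, then $E$ fixes $x_1$. If $m=0$, then $E$ permutes the $n+2<p$ fixed points of one of its nontrivial elements, so it fixes them all. But a finite group of conformal maps with a common fixed point is cyclic.
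\end{proof}

\begin{thm}\label{elementary}
Let $m\geqslant0$ and $n,g\geqslant1$ be integers.
\begin{itemize}
\item[(1)] For an odd prime $p$ and $n-p+3\leqslant m\leqslant n+2$, the group $\HH^*(P\Ga^m_{n(p-1)/2},\Z)_{(p)}$ is elementary abelian.
\item[(2)] For $2g-1\leqslant m\leqslant2g+2$ and $(g,m)\neq(1,1),(1,2)$, the group $\HH^*(P\Ga^m_g,\Z)_{(2)}$ is elementary abelian.
\end{itemize}
\end{thm}

\begin{proof}
These are the two cases of \eqref{range}. By Lemma~\ref{spherical} and Theorem~\ref{brown}, it suffices to show that $p$ annihilates $\HH^*(N(\alpha),\Z)_{(p)}$ for each $\alpha$ of order $p$. Proposition~\ref{split} gives $C(\alpha)=\gen\alpha\times L$ with $L=\ker\chi$. As there is no subgroup $(\Zp)^2$, the group $L$ has no element of order $p$, and so $\HH^*(L,\Z)_{(p)}=0$.

Restriction to $L$ followed by transfer is multiplication by $[N(\alpha):L]$. Hence this index annihilates $\HH^*(N(\alpha),\Z)_{(p)}$. It divides $p(p-1)$, because $N(\alpha)/C(\alpha)$ embeds in $\operatorname{Aut}(\Zp)$.
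\end{proof}

We turn to the explicit computation. The count in the next lemma is the usual one by fixed point data, which goes back to Nielsen; compare \cite{Lu1} and \cite[Lemma 5.7]{CGJ}.

\begin{lem}\label{count}
Let $m=n+1$ or $m=n+2$. Then $P\Ga_g^m$ has exactly $[(p-1)^{n+1}+(-1)^n]/p$ conjugacy classes of subgroups of order $p$, and the normalizer of each such subgroup is isomorphic to $\Zp\times P\Ga_0^{n+2}$.
\end{lem}

\begin{proof}
Condition \eqref{range} holds, so an automorphism $\alpha$ of order $p$ is spherical with $n+2$ fixed points. At most one of these is unmarked, and we call it $x_{n+2}$. This labels the set $B$ of branch points in the quotient sphere. The first homology of the complement of $B$ is generated by small positive loops about the points of $B$, subject to the single relation that their sum is zero. The monodromy of the covering, with values in $\gen\alpha=\Zp$, is therefore a vector
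$$c(\alpha)=(c_1,\dots,c_{n+2}),\qquad c_j\in\Zp\setminus\{0\},\qquad c_1+\dots+c_{n+2}=0 .$$
Every such vector occurs. Indeed, it defines a branched cover of the Riemann sphere, of genus $g$ by \eqref{RH}, on which we mark the first $m$ ramification points.

By covering space theory, a homeomorphism $S/\gen\alpha\to S/\gen\beta$ that preserves the labelled branch points lifts to a homeomorphism conjugating $\alpha$ to $\beta$ if and only if $c(\alpha)=c(\beta)$. The lift is then unique up to powers of $\alpha$. Conversely, a homeomorphism that fixes $X$ pointwise and conjugates $\alpha$ to $\beta$ preserves all $n+2$ labels, so it is such a lift. By Theorem~\ref{BH}(1), the conjugacy classes of elements of order $p$ thus correspond bijectively to the vectors above.

Let $z_r$ be the number of $r$-tuples of nonzero residues with sum zero. Then $z_1=0$, and deleting the last entry gives $z_{r+1}=(p-1)^r-z_r$. Hence $z_r=[(p-1)^r+(-1)^r(p-1)]/p$. Since $c(\alpha^j)=j^{-1}c(\alpha)$, the $p-1$ generators of $\gen\alpha$ are pairwise nonconjugate. So there are $z_{n+2}/(p-1)$ classes of subgroups, as claimed, and $N(\alpha)=C(\alpha)$.

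For $\beta=\alpha$, lifting homeomorphisms and isotopies defines a homomorphism $P\Ga_0^{n+2}\to C(\alpha)/\gen\alpha$. It is surjective by Theorem~\ref{BH}(1) and injective by Theorem~\ref{BH}(2). Proposition~\ref{split} now gives $C(\alpha)\cong\Zp\times P\Ga_0^{n+2}$.
\end{proof}

\begin{thm}\label{explicit}
Let $p$ be a prime, let $n,g\geqslant1$ satisfy $2g=n(p-1)$, and let $m=n+1$ or $m=n+2$. Then for every $i\in\Z$,
$$\HH^i(P\Ga_g^m,\Z)_{(p)}\cong(\Zp)^{(n-1)!\,[(p-1)^{n+1}+(-1)^n]\,[n^2+n-2(-1)^{n+i}]/(4p)}.$$
In particular, taking $p=2$, for $m=2g+1$ or $m=2g+2$ we have
$$\HH^i(P\Ga_g^m,\Z)_{(2)}\cong(\Z/2\Z)^{(2g-1)!\,[2g^2+g-(-1)^i]/2}.$$
\end{thm}

\begin{proof}
Let $L=P\Ga_0^{n+2}$. The tensor product of the periodic complete resolution for $\Zp$ with a finite free resolution for $L$ is a complete resolution for $\Zp\times L$. So Theorem~\ref{cohen} and the K\"unneth formula give
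$$\HH^i(\Zp\times L,\Z)\cong\bigoplus_j\HH^{i-j}(\Zp,\Z)\otimes H^j(L,\Z)\cong\bigoplus_{j\equiv i\ (2)}\Zp\otimes H^j(L,\Z).$$
Since $Q(1)=(n+1)!/2$ and $Q(-1)=(-1)^{n-1}(n-1)!$, the dimension of this vector space is
$$\frac{Q(1)+(-1)^iQ(-1)}2=\frac{(n-1)!\,[n^2+n-2(-1)^{n+i}]}4 .$$
By Theorem~\ref{brown} and Lemmas~\ref{spherical} and \ref{count}, $\HH^i(P\Ga_g^m,\Z)_{(p)}$ is the product of $[(p-1)^{n+1}+(-1)^n]/p$ copies of it.
\end{proof}

We end with an example showing that the two cases of Proposition~\ref{split} cover all pairs $(m,n)$ for which its conclusion holds for every spherical $\alpha$.

\begin{rem}
Suppose that $m\leqslant2$ and $p\mid n$, and put $\xi=e^{2\pi i/p^2}$. The closed Riemann surface of $y^p=x(x^n-1)$ has genus $g=n(p-1)/2$. Its automorphism $\beta(x,y)=(\xi^px,\xi y)$ has order $p^2$ and fixes the two points over $x=0$ and $x=\infty$, so it defines an element of $P\Ga_g^m$. The element $\alpha=\beta^p$ is spherical, and every homomorphism $C(\alpha)\to\Zp$ vanishes on it. Moreover, the restriction map
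$$\HH^0(P\Ga_g^m,\Z)\to\HH^0(\gen\beta,\Z)=\Z/p^2\Z$$
sends $1$ to $1$, so the $p$-primary part is not elementary abelian. For $p=n=2$ this accounts for the two exceptions in Theorem~\ref{elementary}(2).
\end{rem}

\end{document}
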